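\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tref}[1]{Theorem~\ref{thm:#1}}
\newcommand{\lref}[1]{Lemma~\ref{lem:#1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[A Local Limit Theorem for the Rudvalis Shuffle]{Separation and a Local Limit Theorem for the Rudvalis Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For the Rudvalis shuffle and the two variants of Diaconis and Saloff-Coste, we find the asymptotic probability of every ordering of the deck, uniformly in the ordering, from just after the mixing time. This gives cutoff, with the limit profile, in separation and in uniform distance. The Rudvalis shuffle takes twice as long to mix in separation as in total variation. For the two variants, Wilson's total variation lower bounds turn out to be tight even for separation, with a correction of order $n^3\log\log n$ caused by the reversed deck.
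\end{abstract}
\maketitle

\section{Introduction}

\citet{wilson} proved lower bounds of order $n^3\log n$, with explicit constants, on the mixing times of three shuffles of $n$ cards, and suggested that the constants are tight. In this article we estimate the probability of each individual permutation under these shuffles. This determines their mixing times in total variation and in two more demanding distances.

The move ``shift-left'' puts the top card on the bottom, ``shift-right'' is its inverse, and ``swap'' exchanges the top and bottom cards. A step of the \emph{Rudvalis shuffle} does a swap with probability $1/2$ and then a shift-left. The \emph{shift-or-swap shuffle} does a shift-left or a swap, with probability $1/2$ each. The \emph{symmetrized shuffle} does a shift-left, a shift-right, a swap, or nothing, with probability $1/4$ each. (Swapping the top two cards in the variants only conjugates them by a rotation, and changes none of our statements.)

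Let $\sigma(a)$ be the position of the card that started in position $a$, and let $P^{*t}$ be the law of $\sigma$ after $t$ steps. Let $\mu$ be the uniform distribution. The shift-or-swap shuffle is periodic for even $n$, and in that case we take $\mu$ uniform on the permutations of sign $(-1)^t$ and consider only these. With $D_t=P^{*t}/\mu$, the total variation, separation and uniform distances are
$$d_{\TV}(t)=\tfrac12\E_\mu|D_t-1|,\qquad \sep(t)=1-\min_\sigma D_t(\sigma),\qquad d_\infty(t)=\max_\sigma|D_t(\sigma)-1|.$$
They satisfy $d_{\TV}\le\sep\le d_\infty$. For the three shuffles, in the order above, put
$$\gamma=4\pi^2/n^3,\qquad \gamma=\pi^2/n^3,\qquad \gamma=\pi^2/(2n^3).$$

Upper bounds of order $n^3\log n$ are due to \citet{hildebrand} and \citet{dsc93,dsc95}. Wilson's theorem says that $d_{\TV}$ is still close to $1$ at time $(1-o(1))(\log n)/(2\gamma)$. For the original Rudvalis shuffle, \citet{jiang} recently proved the matching upper bound, and found the total variation and $\chi^2$ profiles. A sharp $\chi^2$ bound controls $\sep$ and $d_\infty$ after twice as many steps. For adjacent transpositions on a path, \citet{lacoin} showed that separation really does take twice as long as total variation. We find that this factor of two is needed for the Rudvalis shuffle but not for its variants. Let $\beta=1$ for the shift-or-swap shuffle and $\beta=7/8$ for the symmetrized shuffle, and let $I_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{z\cos\vartheta}\,d\vartheta$.

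\begin{theorem}\label{thm:profiles}
Fix a real number $c$, let $n\to\infty$, and put
$$t_1=\left\lfloor\frac{\log n+\log\log n+c}{2\gamma}\right\rfloor,\qquad t_2=\left\lfloor\frac{\log n+c}{\gamma}\right\rfloor.$$
For the shift-or-swap and symmetrized shuffles,
$$\sep(t_1)\to1-\exp(-\beta e^{-c}),\qquad d_\infty(t_2)\to I_0(2e^{-c})-1.$$
For the Rudvalis shuffle,
$$\sep(t_2)\to1-\exp(-2e^{-c}),\qquad d_\infty(t_2)\to\exp(2e^{-c})-1.$$
For all three shuffles $d_{\TV}(t_1)\to0$.
\end{theorem}

For the Rudvalis shuffle, the last assertion and the upper bound on $d_\infty$ also follow from \citep{jiang}. We derive \tref{profiles} from a local limit theorem. Write $e(x)=\exp(2\pi ix/n)$, and
$$\Psi=\sum_{a=1}^ne(\sigma(a)-a),\qquad \Phi=\sum_{a=1}^ne(\sigma(a)+a).$$

\begin{theorem}\label{thm:local}
Fix $A>0$ and put $\eps=e^{-\gamma t}$. The following hold uniformly in $\sigma$, and in $t\le An^3\log n$ such that $n\eps^2\log n\le A$. For the Rudvalis shuffle,
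\begin{equation}\label{eq:rud}
D_t(\sigma)=(1+o(1))\exp\Big(2\eps\Re(e(t)\Psi)-\frac{\gamma t\eps^2}{n}\big[2|\Phi|^2+4(\Im(e(t)\Psi))^2\big]\Big).
\end{equation}
For the shift-or-swap and symmetrized shuffles,
\begin{equation}\label{eq:var}
D_t(\sigma)=(1+o(1))\,I_0(2\eps|\Psi|)\,\exp\big(-2\beta\gamma t\eps^2|\Phi|^2/n\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of \tref{profiles}]
We have $I_0\ge1$ and $|\Phi|\le n$, and the reversed deck has $\Psi=0$ and $|\Phi|=n$. At time $t_1$ we have $\gamma tn\eps^2\to e^{-c}/2$, which gives $\sep(t_1)$. At time $t_2$ we have $n\eps\to e^{-c}$, the quadratic terms vanish, and the extremes are attained by rotations. (A transposition corrects the sign if necessary.) Finally $\E_\mu[|\Psi|^2+|\Phi|^2]=O(n)$, so $D_{t_1}\to1$ in $\mu$-probability.
\end{proof}

To prove \tref{local} we remove the cards one at a time, each along a trajectory conditioned to end where $\sigma$ prescribes. This expresses $D_t(\sigma)$ as an expected product of one-card traces, and we follow the trace to second order as the deck shrinks. Conditioning on the trajectories of the other cards is an idea of \citet{morris06}, and \citet{defant} used it, with a random order of exposure, to prove total variation cutoff for adjacent transpositions on a cycle. We also use the lifting and the eigenfunctions of \citet{wilson}.

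\section{Lifting the Shuffles}

We work with the symmetrized shuffle, for which we set $p=1/2$, and with the Rudvalis shuffle with any swap probability $p\in[1/4,1/2]$, for which $\gamma=4\pi^2p/((1-p)n^3)$. The shift-or-swap shuffle will be reduced to $p=1/3$. Put $L=\log n$ and $\eps_s=e^{-\gamma s}$. Throughout, $n$ is large and $t$ is as in \tref{local}, so that
$$L/2\le\gamma t\le CL,\qquad n^{-C}\le\eps\le n^{-1/2},\qquad \eps^2L=O(1/n).$$
From now on $C$ and $c$ are positive constants, and all estimates are uniform in $\sigma$, $t$ and $p$.

Let $Y_s$ be the number of shift-lefts minus the number of shift-rights up to time $s$. Place the card in deck position $r$ at site $r+Y_s$ of the ring $\Z/n\Z$. Then shifts do not move the cards, and a swap exchanges the cards at $Y_s$ and $Y_s+1$. Given the path $Y$, the cards follow a schedule in the following sense.

A \emph{schedule} for $m$ cards specifies sets $C_0,\dots,C_t$ of $m$ occupied sites, and for each step one of three actions: do nothing, move a card to an adjacent vacant site, or apply a \emph{gate} to two adjacent occupied sites. A gate exchanges its two cards with probability $p$, independently of the other gates. We name the cards by their initial sites, and let $X_s(a)$ be the position of card $a$, lifted to $\Z$ when we speak of displacements. Let $K_{s,u}$ be the doubly stochastic transition matrix of one card from time $s$ to time $u$, and let $\kappa_{s,u}=mK_{s,u}-1$ entrywise. Inner products, norms, and compositions of the kernels $\kappa$ refer to uniform probability measures on sites or pairs of sites.

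Given a target bijection $\sigma:C_0\to C_t$, put
$$\rho=m!\,\Pr[X_t=\sigma],\qquad \tau=\sum_aK_{0,t}(a,\sigma a)-1.$$
If we condition on the path of a card $a$ and then \emph{delete} that card, the other cards follow a schedule for $m-1$ cards, whose quantities we mark with a prime. For each $a$ we have $\rho=m\E[\one\{X_t(a)=\sigma a\}\rho']$. Let $\Pr^0$ be the law of a uniformly random card $a$ together with its path, and let $\nu$ be $\Pr^0$ conditioned on $X_t(a)=\sigma a$. Averaging over $a$ gives
\begin{equation}\label{eq:peel}
\rho=(1+\tau)\,\E_\nu[\rho'].
\end{equation}

We use the martingale John--Nirenberg inequality \citep{garsia}: if a martingale has $|\Delta N_s|\le b$ and $\E[|N_t-N_s|^2\mid\cF_s]\le b^2$ for all $s$, then $\|N_t-N_0\|_{L^q}\le Cqb$ for $q\ge1$. We apply it to martingales whose increments are predictable multiples of $\xi-p$, where $\xi$ is the indicator of an exchange. For these the first hypothesis follows from the second, up to a constant.

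For times $s\le u$, an integer $j$ and a real $\theta$, define
$$U_a=e\big(jX_s(a)+\theta(X_u(a)-X_s(a))\big),\qquad \bar U=\frac1m\sum_aU_a,\qquad S=\E[\bar U].$$
We call the numbers $S$ the \emph{statistics} of the schedule.

\begin{lemma}\label{lem:conc}
In any schedule, $\Pr[|\bar U-S|>z]\le4e^{-cmz^2}$. If a given card is deleted along its unconditioned path, then $\|(m-1)(S'-S)\|_{L^q}\le Cq$. Moreover $S'$ depends only on the deleted path during $[s,u]$, and $\E^0[S']=S$.
\end{lemma}

\begin{proof}
Let $h_r(x)=\E[e(\theta(X_u-X_r))\mid X_r=x]$. If step $r$ is a gate on $\{x,x+1\}$, put $\nabla_r=|e(\theta)h_r(x+1)-h_r(x)|$. For each of the two cards at the gate, the martingale $\E[U_a\mid\cF_r]$ has an increment of modulus $|\xi-p|\nabla_r$. Also $\sum_x|h_r|^2-\sum_x|h_{r-1}|^2=2p(1-p)\nabla_r^2$. So $\sum_r\nabla_r^2\le Cm$, and Azuma's inequality gives the first claim.

Now reveal only the path of $a$. The martingale of $\sum_bU_b$ then moves only at the gates of $a$, and its increments are at most twice those of the bounded martingale of $U_a$. It starts at $mS$ and ends at $(m-1)S'+U_a$. The John--Nirenberg inequality and $\E^0[U_a]=S$ give the remaining claims.
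\end{proof}

\section{Meetings and Rough Upper Bounds}

We need bounds that remain valid for atypical schedules. Let each gate be \emph{active} with probability $2p$, and let an active gate exchange its cards on the toss of a fair coin. Two cards \emph{meet} when they are together at an active gate. Let $d_a$ be the number of distinct cards that $a$ meets. Reversing the coin at a meeting is a standard device (see \citealp{morris09}), and the first part of the next lemma is a relative of the bound of \citet{haggstrom} for repeated averaging.

\begin{lemma}\label{lem:meet}
For each card $a$ and site $y$, $\E[(1+d_a)\one\{X_t(a)=y\}]\le1$. Given the path of $a$ and the activity of its gates, let $\bar d$ be the conditional mean of $d_a$. Then $d_a\ge\bar d+z$ has conditional probability at most $\exp(-cz^2/\bar d)$.
\end{lemma}

\begin{proof}
Reversing the coin at the first meeting of $a$ and $b$ exchanges their final sites. So
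$$\Pr[a\text{ meets }b,\ X_t(a)=y]\le\Pr[X_t(b)=y],$$
and we sum over $b\neq a$.

Under the conditioning, $d_a$ counts the cards of the deleted schedule that visit certain marked points of space-time. Let $h_r(x)$ be the probability that the card at $x$ at time $r$ visits one at time $r$ or later. The martingale of $d_a$ moves by at most $|h_r(x)-h_r(y)|$ at a gate on $\{x,y\}$. As $r$ decreases, such a gate preserves $\sum h$ and lowers $\sum h^2$ by $2p(1-p)(h_r(x)-h_r(y))^2$. A marked point raises $\sum h^2$ by at most twice as much as it raises $\sum h$, and $\sum h_0=\bar d$. So the squared increment bounds add up to at most $C\bar d$, and Azuma's inequality applies.
\end{proof}

Let $\Lambda$ be a large constant, to be chosen in Section~\ref{sec:exc}. A card of the full deck is \emph{slow} if it meets at most $n/\Lambda$ cards. Given an ordering $a_1,\dots,a_m$ of the cards of a schedule, the index $i$ is \emph{lonely} if $a_i$ meets fewer than $i/(2\Lambda)$ of $a_1,\dots,a_{i-1}$.

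\begin{lemma}\label{lem:lonely}
For any schedule, target and ordering,
$$m!\,\Pr[X_t=\sigma,\text{ at most $k$ lonely indices}]\le(4L^2)^mn^k.$$
If $m=n$, then $n!\,\Pr[X_t=\sigma,\text{ at most $k$ slow cards}]\le n^{k+o(n)}$.
\end{lemma}

\begin{proof}
Fix one of the at most $2^m$ sets of indices allowed to be lonely. Let $r_j$ be the supremum, over schedules for $j$ ordered cards and their targets, of $j!$ times the probability that the target is reached and no other index is lonely. Always $r_j\le nr_{j-1}$. If $j$ may not be lonely, apply \lref{meet} to $a_j$. It reaches its target with $\bar d\ge j/L^2$ with probability at most $L^2/j$. If $\bar d<j/L^2$, then it meets at least $j/(2\Lambda)$ cards with conditional probability at most $\exp(-cjL^2/\Lambda^2)\le1/j!$. So $r_j\le L^2r_{j-1}+1$, which gives the first bound.

In a uniformly random ordering, with probability $1-o(1)$ every lonely index $i\ge L^5$ belongs to a slow card, by Hoeffding's inequality. Averaging over the ordering gives the second bound.
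\end{proof}

The \emph{bias} of a set of cards over $[s,u]$ is the maximum of their $|\bar U|$ for $j=0$ and $\theta=1/J,2/J,\dots,1$. By the Erd\H os--Tur\'an inequality, we can choose absolute constants $J$ and $b_0$ so that, when the bias is at most $4b_0$, no interval of length $2n$ contains more than $1/100$ of the displacements. Call $[s,u]$ \emph{spread} for a schedule if $|S|\le3b_0$ for these $J$ statistics. Fix $T=\lceil C_0/\gamma\rceil$, where the constant $C_0\geq1$ satisfies $\exp(-C_0/J^2)\le b_0/2$.

\begin{lemma}\label{lem:spread}
If a schedule for $m\ge\log L$ cards has $k\ge1$ disjoint spread intervals, then $|\kappa_{0,t}|\le5^{1-k}$, and the law of $X_t$ is within $m2^{1-k}$ of uniform in total variation.
\end{lemma}

\begin{proof}
Two cards that do not meet have displacements differing by less than $n$. So by \lref{conc}, in a spread interval every card meets at least $0.99m$ cards, except with probability $Ce^{-cm}$. \lref{meet} then gives $mK\le1.1$ for this interval. Hence $|\kappa|\le1$ and $\|\kappa(x,\cdot)\|_1\le1/5$, and the first claim follows by composition.

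For a given set of cards, the indicators that they occupy two distinct sites are negatively correlated. Indeed, a gate lowers the covariance of its two sites and averages the other covariances. So after a spread interval, two given cards occupy any unordered pair of sites with probability at most $(2.2/m)^2$. A uniform pair fails to meet in the next spread interval with probability at most $0.02$, so the given pair fails with probability at most $1/4$. Thus the pair never meets with probability at most $2^{1-k}$. This bounds the distance between the laws obtained from initial arrangements that differ by a transposition, and any two arrangements differ by at most $m$ transpositions.
\end{proof}

Cut $[0,t]$ into three equal \emph{parts}, up to rounding, and cut the first two parts into $\ell\asymp L$ blocks with lengths in $[T,2T]$. Let $\eta_0\le0.01$ be a small absolute constant. Let $\cE$ be the event that the full deck has bias at most $b_0$ in at least $0.9\ell$ blocks, and has at most $\eta_0n$ slow cards in the last part. For $m$ ordered cards, let $\cE_m$ be the event that
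\begin{enumerate}
\item[(a)] for $\log L\le j\le m$, the cards $a_1,\dots,a_j$ have bias at most $2b_0$ in at least $0.8\ell$ blocks;
\item[(b)] for $L^{10}\le j\le m$, at most $3\eta_0j$ indices $i\le j$ are lonely in the last part.
\end{enumerate}

\begin{lemma}\label{lem:rough}
For any outcome in $\cE$, a uniformly random ordering satisfies $\cE_n$ with probability $1-o(1)$. For any schedule with $m\ge\log L$ ordered cards, and any target,
$$m!\,\Pr[X_t=\sigma,\ \cE_m]\le\exp(mn^{-c}).$$
\end{lemma}

\begin{proof}
In a block where the deck has bias at most $b_0$, a sample of $j$ cards has bias above $2b_0$ with probability at most $Ce^{-cj}$. By Markov's inequality, (a) fails for a given $j$ with probability at most $Ce^{-cj}$, and these bounds sum to $o(1)$. Condition (b) follows from Hoeffding's inequality, applied as in \lref{lonely} and to the number of slow cards among $a_1,\dots,a_j$.

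Suppose that fewer than $\ell/2$ blocks are spread. By \lref{conc} and the independence of the blocks, (a) holds for $j=m$ with probability at most $2^\ell(Ce^{-cm})^{0.3\ell}\le n^{-c_1m}$, with $c_1$ absolute. Given the first two parts, $m!$ times the probability of (b) and $X_t=\sigma$ is at most $n^{4\eta_0m}$. This follows from \lref{lonely} if $m\ge L^{10}$, and from $m!\le L^{10m}$ otherwise. So if $4\eta_0<c_1$, the quantity to be bounded is at most $1$.

Suppose instead that at least $\ell/2$ blocks are spread, and apply \lref{spread}. If $m=\lceil\log L\rceil$, then $m!=n^{o(1)}$ and the total variation bound suffices. For larger $m$ we have $mK_{0,t}\le1+n^{-c}$, so we delete $a_m$ and use induction.
\end{proof}

\section{The Local Limit Lemma}

Let $B$ be a large absolute constant, and put
$$\delta=L^{-B},\qquad m_0=\lceil L^{3B}\rceil,\qquad \omega=L^{-10},\qquad s_0=\lceil(10\log L)/\gamma\rceil.$$
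Let $\psi$ and $\varphi$ be the averages of $e(\sigma a-a)$ and $e(\sigma a+a)$ over the full deck, where $\sigma$ is the target on the ring, and put
$$v=\gamma t\eps^2\big(4|\varphi|^2+8(\Im\psi)^2\big)=O(1/n).$$
A schedule is \emph{$\zeta$-regular} if
$$\big|S-\one\{j=0\}e^{-\theta^2\gamma(u-s)}\big|\le\zeta\qquad\text{whenever }u-s\le4T\text{ and }|j|,|\theta|\le1/\delta,$$
and the averages of $e(\sigma a-a)$ and $e(\sigma a+a)$ over its cards are within $\zeta$ of $\psi$ and $\varphi$. The last condition is vacuous for the full deck. In union bounds it is enough to take $\theta$ in a net of mesh $n^{-5}$, so there are in effect $n^{O(1)}$ statistics.

\begin{lemma}\label{lem:local}
For a $\delta/4$-regular schedule with $n$ cards, and any target,
$$n!\,\Pr[X_t=\sigma]\ge e^{n\tau-nv/2-o(1)},\qquad n!\,\Pr[X_t=\sigma,\ \cE]\le e^{n\tau-nv/2+o(1)}.$$
\end{lemma}

Before proving this we estimate the kernels of a regular schedule, and the effect on $\tau$ of one deletion. Put $k_r(x)=\sum_{j\in\Z}e^{-j^2\gamma r}e(jx)$ and $\chi(x)=2\Re e(x)$. Let $K^{(2)}$ be the transition matrix of an ordered pair of cards. A function $w(a,b)$ is \emph{harmonic} if it vanishes on the diagonal and has zero row and column sums. The map $w\mapsto wK^{(2)}$ preserves this property.

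\begin{lemma}\label{lem:kernel}
Let $m\ge m_0$ and $r=u-s\ge2T$. If the statistics with times in $[s,u]$ satisfy the bounds for $2\delta$-regularity, then
$$\kappa_{s,u}(x,y)=k_r(y-x)-1+O(L^{-19}\eps_r).$$
This is $O(\eps_r)$, and for $r\ge s_0$ it is $\eps_r(\chi(y-x)+O(\omega))$. If the schedule is $\delta$-regular, $w$ is harmonic and $x\ne y$, then $(wK^{(2)}_{s,u})(x,y)$ is $O(\eps_r^2\|w\|_1)$, and for $r\ge s_0$ it equals
$$\eps_r^2\big(\ip{w,\chi(x-\cdot)\otimes\chi(y-\cdot)}+O(\omega\|w\|_1)\big).$$
\end{lemma}

\begin{proof}
First let $T\le r\le2T$. For a uniform card, consider the law of $(X_s/n\bmod1,\,(X_u-X_s)/n)$. By Fourier inversion for smoothed indicators, it is within $O(\delta^c)$, on every box, of the product of the uniform law and a centered Gaussian of variance $\gamma r/(2\pi^2)$. Since $p\le1/2$, gates preserve monotone functions on the lifted sites, so $\Pr[X_u\le z\mid X_s=x]$ decreases with $x$. Compare it with its averages over short arcs on either side of $x$. After decreasing $c$, we find that every row $K_{s,u}(x,\cdot)$ is within $O(\delta^c)$, on all arcs, of the measure $k_r(y-x)\,dy/n$. By time reversal the same holds for the columns.

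A gate replaces three consecutive differences $(d_-,d,d_+)$ of a function by $(d_-+pd,\,(1-2p)d,\,d_++pd)$, which creates no new sign changes around the ring. So gates preserve cyclic unimodality (compare \citealp{haggstrom}), and the rows and columns of $K_{s,u}$ are unimodal. The interval is spread, so $mK_{s,u}\le2$, and its columns have total variation at most $4$.

Now let $2T\le r\le4T$, and split the interval into two such intervals, with matrices $K_1,K_2$ and heat kernels $k^1,k^2$. The occupied sites are equidistributed to within $O(\delta^c)$. Summation by parts, first against the column $mK_2(\cdot,y)$ and then against $k^1$, gives
$$mK_{s,u}(x,y)=\sum_zk^1(z-x)K_2(z,y)+O(\delta^c)=k_r(y-x)+O(\delta^c).$$
We fix $B\ge20$ so that $\delta^c\le L^{-20}$.

A longer interval is a union of $O(L)$ intervals $I$ with lengths in $[2T,4T]$. The kernel $k_{|I|}-1$, restricted to the occupied sites, is bounded and has $\ell^2$ operator norm $\eps_{|I|}(1+O(L^{-20}))$. By equidistribution, the composition of $k_{r'}-1$ and $k_{|I|}-1$ is $k_{r'+|I|}-1+O(L^{-20}\eps_{r'})$ for $r'\ge2T$. Telescoping the product of the $\kappa_I$ proves the one-card estimate.

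For two cards, condition on the path of the first. By \lref{conc}, the deleted schedule is $2\delta$-regular except with probability $n^Ce^{-cm\delta}$. So on each $I$,
$$m^2K^{(2)}(a,b;x,y)=k_{|I|}(x-a)k_{|I|}(y-b)+O(L^{-20})\qquad(a\ne b,\ x\ne y).$$
Against a harmonic function we may replace each $k_{|I|}$ by $k_{|I|}-1$. The diagonal $x=y$ adds an $\ell^2$ error $O(m^{-1/2})=O(L^{-20})$. The same telescoping now applies.
\end{proof}

\begin{lemma}\label{lem:step}
For a $\delta$-regular schedule with $m>m_0$ cards, let $W=(m-1)(\tau'-\tau)$ if the deleted schedule is $2\delta$-regular, and $W=0$ otherwise. For $\lambda=1,2$,
$$\E_\nu[e^{\lambda W}]=1+(\lambda^2/2-\lambda)v+o(1/n).$$
\end{lemma}

\begin{proof}
Write $X_s$ for the path of the deleted card $a$, and put $H_s(b)=\kappa_{s,t}(X_s,\sigma b)$. Under $\Pr^0$ this is a vector-valued martingale, and $\nu$ has density $(1+H_t(a))/(1+\tau)\le2m$. For $u-T\le r\le u\le t-4T$,
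\begin{equation}\label{eq:sup}
\E^0\Big[\sum_{r<s\le u}\|\Delta H_s\|_\infty^2\Bigm|\cF_r\Big]\le C\eps_{t-u}^2,
\end{equation}
because $H_s$ is the image of the bounded martingale $\kappa_{s,u+2T}(X_s,\cdot)$ under a kernel with entries $O(\eps_{t-u})$. Also $1+H_s$ is the conditional density of $\sigma^{-1}X_t$. Pinsker's inequality and the chain rule for entropy give $\E^0[\sum_{s>r}\|\Delta H_s\|_1^2\mid\cF_r]\le2\log m$. Using this for the last $O(T)$ steps and \eqref{eq:sup} for the others, we get for every $r$
\begin{equation}\label{eq:one}
\E^0\Big[\sum_{s>r}\eps_s^2\|\Delta H_s\|_1^2\Bigm|\cF_r\Big]\le C\eps^2L.
\end{equation}
We will express the first two moments of $W$ in terms of
$$N=\sum_{s>s_0}\eps_s\ip{\chi(X_{s-1}-\cdot),\Delta H_s}.$$

\emph{Tails and second moment.} Set $\kappa'(a,\cdot)=0$, and consider
$$\frac1m\sum_b\sum_{x\ne X_s}\kappa'_{0,s}(b,x)\,\kappa_{s,t}(x,\sigma b).$$
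At $s=0$ this is $(m-1)\tau-H_0(a)$, and at $s=t$ it is $(m-1)\tau'$ if $X_t=\sigma a$. It changes only at the gates of $a$. With $y_s$ the other site of such a gate, we obtain
\begin{equation}\label{eq:mart}
(m-1)(\tau'-\tau)=-H_0(a)-\sum_s\ip{\kappa'_{0,s-1}(\cdot,y_s),\Delta H_s}.
\end{equation}
Stop the sum as soon as a statistic of the deleted schedule, with times in the past, violates $2\delta$-regularity. By \lref{conc} this has probability smaller than any power of $n$, under either measure. All our variables are polynomially bounded, so the stopping does not affect the first and second moment estimates below.

Before the stopping, \lref{kernel} applies to $\kappa'$. The $s$th term is then at most $C\eps_s\|\Delta H_s\|_\infty$, and at most $C\eps_s\|\Delta H_s\|_1$ if $s>2T$. By \eqref{eq:sup}, \eqref{eq:one} and the John--Nirenberg inequality,
\begin{equation}\label{eq:tail}
\|W\|_{L^q(\nu)}\le C(q+L)\eps\sqrt L.
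\end{equation}
Here we used that $L^q(\nu)$ norms are at most a constant times $L^{q+L}(\Pr^0)$ norms.

The right side of \eqref{eq:mart} differs from $-N$ by four terms, which we bound in $L^2(\nu)$.
\begin{itemize}
\item $H_0(a)$ is $O(\eps)$.
\item The steps $s\le s_0$ give $O(\eps\sqrt{\log L})$ by \eqref{eq:sup}, since $\nu$ has density at most $2$ on $\cF_{s_0}$.
\item The errors $O(\omega\eps_s)$ in $\kappa'$ give $O(\omega\eps L^{3/2})$, as in \eqref{eq:tail}.
\item The missing coordinate $b=a$ gives $\sum_{s>s_0}\eps_s\chi(X_{s-1}-a)\Delta H_s(a)/m$. By \eqref{eq:sup} and $\E^0[H_t(a)^2]\le Cm$, its second moment is $O(\eps^2/m)$ under $\Pr^0$, hence $O(\eps^2)$ under $\nu$.
\end{itemize}
Now $N$ depends only on the path after time $s_0$, on which $\nu$ has density $1+O(\eps_{s_0})$, and $\E^0[N^2]\le C\eps^2L$ by \eqref{eq:one}. Therefore
\begin{equation}\label{eq:second}
\E_\nu[W^2]=\E^0[N^2]+o(\eps^2L).
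\end{equation}

\emph{First moment.} Let $\Pi$ be the orthogonal projection onto the harmonic functions, let $A_s(x,b)=K_{s,t}(x,\sigma b)$, and put $f(s)=\tr(\Pi K^{(2)}_{0,s}(A_s\otimes A_s))$. The functions of ordered pairs of distinct cards split into the constants, two copies of the mean-zero functions of one card, and the harmonic functions. So
$$(1+\tau)\E_\nu[1+\tau']=\sum_{a\ne b}\Pr[X_t(a)=\sigma a,\ X_t(b)=\sigma b]=1+2\tau+f(t),$$
that is, $\E_\nu[\tau'-\tau]=(f(t)-\tau^2)/(1+\tau)$.

Among functions with zero row and column sums, the complement of the harmonic functions is spanned by the $(\one_a-1/m)^{\otimes2}$. Their unnormalized Gram matrix is $(\one\{a=b\}-1/m)^2$, and its inverse has entries $O(1)$ on the diagonal and $O(m^{-2})$ elsewhere. Since $A_0-1/m$ has entries $O(\eps/m)$, it follows that $f(0)=\tau^2+O(\eps^2/m)$. It also follows that, for $h$ of mean zero,
$$\|\Pi(h\otimes h)\|_\infty\le C\|h\|_\infty^2,\qquad \|\Pi(h\otimes h)-h\otimes h\|_1\le C\|h\|_2^2/m\le C\|h\|_1^2.$$

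The function $f$ changes only at gates. At a gate on $\{x,y\}$, the two-card matrix exceeds the tensor square of the one-card matrix by $p(1-p)(dd^{\mathsf T})^{\otimes2}$, where $d=\one_x-\one_y$. A uniform card is at this gate with probability $2/m$, and then $\Delta H_s=\pm(\xi-p)\,m\,d^{\mathsf T}A_s$. Since harmonic functions vanish on the diagonal,
$$m(f(s)-f(s-1))=-\E^0\Big[\big(\Pi(\Delta H_s\otimes\Delta H_s)K^{(2)}_{0,s-1}\big)(x,y)\Big].$$
By \lref{kernel}, the expression in brackets is $O(\eps_s^2\|\Delta H_s\|_\infty^2)$ for $s\le s_0$. For $s>s_0$ it is
$$\eps_s^2\Big(\ip{\chi(X_{s-1}-\cdot),\Delta H_s}^2+O\big(\omega\|\Delta H_s\|_1^2+\|\Delta H_s\|_2^2/m\big)\Big).$$
Sum over $s$, using \eqref{eq:sup}, \eqref{eq:one} and $\|H_t\|_2^2\le m$. This gives
\begin{equation}\label{eq:first}
\E_\nu[W]=-\E^0[N^2]+o(\eps^2L).
\end{equation}

\emph{The variance of $N$.} We have $N=2\Re\sum_{s>s_0}\eps_se(X_{s-1})\Delta G_s$, where $G_s=\frac1m\sum_be(-b)H_s(b)$ is a martingale bounded by $C\eps_{t-s}$. So the last $2s_0$ steps contribute $O(\eps^2\log L)$ to $\E^0[N^2]$. Let $Z_s=\frac1m\sum_be(\sigma b)H_s(b)$, which is also a martingale. For $s\le t-s_0$,
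$$G_s=\eps_{t-s}\big(\psi e(-X_s)+\bar\varphi e(X_s)+O(\omega)\big),\qquad Z_s=\eps_{t-s}\big(e(X_s)+O(\omega)\big).$$
Cut the remaining time into intervals $[r,r']$ with $\eta=\gamma(r'-r)\asymp1/L$, and put $\Delta=X_{r'}-X_r$. By regularity, fixed trigonometric moments of $(X_r,\Delta)$ agree to within $O(\delta)$ with those of a uniform angle and an independent Gaussian angle of variance $2\eta$. Doob's inequality for $Z$ and Burkholder's inequality for $G$ then give
$$\E^0\max_{r\le s\le r'}|e(X_s)-e(X_r)|^4=O(\eta^2),\qquad \E^0\Big(\sum_{r<s\le r'}|\Delta G_s|^2\Big)^2=O(\eta^2\eps_{t-r}^4).$$
So we may freeze the integrand at time $r$. Up to an error $O(\eps\eta)$ in $L^2$, the increment of $N$ over $[r,r']$ is
$$2\eps\Re\big[\psi(e(-\Delta)-1)+\bar\varphi e(2X_r)(e(\Delta)-1)\big].$$
This has second moment $\eps^2\eta\,(8(\Im\psi)^2+4|\varphi|^2+o(1))$. Summing over the intervals, $\E^0[N^2]=v+o(\eps^2L)$.

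Finally, \eqref{eq:tail} gives $\E_\nu[|W|^3e^{2|W|}]=O(\eps^3L^{9/2})=o(1/n)$. The lemma follows from \eqref{eq:second}, \eqref{eq:first} and Taylor's theorem.
\end{proof}

\begin{proof}[Proof of \lref{local}]
Delete cards successively according to $\nu$. Stop when the schedule is no longer $\delta$-regular, which we call failure, or when $m_0$ cards remain. Let $M$ be the number of cards left.

Consider the deletion from $i$ cards to $i-1$. On an interval $[s,u]$ of length at most $4T$, the deleted path has density
$$\frac{i}{1+\tau}\sum_aK_{0,s}(a,X_s)K_{u,t}(X_u,\sigma a)=1+O(\eps^{1/3})$$
with respect to $\Pr^0$, because $s\ge t/3$ or $t-u\ge t/3$. By \lref{conc}, each statistic changes by $1/(i-1)$ times a variable with a bounded exponential moment and mean $O(\eps^{1/3})$. The same holds for the averages of $e(\sigma a\pm a)$, since $a$ is uniform up to a factor $1+O(\eps)$. The total drift is $O(\eps^{1/3}L)=o(\delta)$. Bernstein's inequality for martingales and a union bound give
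\begin{equation}\label{eq:fail}
\Pr\nolimits_\nu[\text{failure with }M=m]\le e^{-cm\delta^2}\qquad(m\ge m_0).
\end{equation}

Let $\tau_i$ and $W_i$ be the values of $\tau$ and $W$ when $i$ cards remain. For $i>M$ we have $\tau_i=O(\eps)$, and $n\eps^2=o(1)$. Summation by parts gives
$$\prod_{i>M}(1+\tau_i)=\exp\Big(n\tau+\sum_{i>M}W_i+O(M\eps)+o(1)\Big).$$
Let $Z=\prod_{i>M}e^{W_i}/\E_\nu[e^{W_i}\mid\text{earlier deletions}]$. It has mean $1$, and by \lref{step} its second moment is bounded. Moreover $\exp\sum W_i$ is always at most $CZ$, and it equals $Ze^{-nv/2+o(1)}$ when there is no failure. By \eqref{eq:fail} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\E_\nu\big[Z\exp(CM\eps+Mn^{-c});\ \text{failure}\big]=o(1).
\end{equation}

When there is no failure, \lref{spread} shows that the permutations of the last $m_0$ cards in the two halves of $[0,t]$ are each within $o(1)$ of uniform. Their convolution therefore has $\rho\ge1-o(1)$. Iterating \eqref{eq:peel} proves the lower bound.

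For the upper bound, the first part of \lref{rough} shows that $n!\Pr[X_t=\sigma,\cE]$ is at most $1+o(1)$ times the sum over all orderings of $\Pr[X_t=\sigma,\cE_n]$. Delete $a_n,a_{n-1},\dots$ in turn, summing over each choice as in \eqref{eq:peel}. At the stopping, replace $\cE_n$ by the larger event $\cE_M$ and use the second part of \lref{rough}. The sum is then at most $\E_\nu[\prod_{i>M}(1+\tau_i)\exp(Mn^{-c})]$, and \eqref{eq:cs} completes the proof.
\end{proof}

\section{Exceptional Trajectories}\label{sec:exc}

We now return to the shuffles, with $Y$ no longer conditioned. Let $\cG$ be the event that the schedule determined by $Y$ is $\delta/4$-regular.

\begin{lemma}\label{lem:exc}
We have $\Pr[\cG^c]\le\exp(-n^{1-o(1)})$. If $\eta_0$ is small and then $\Lambda$ is large, we have $n!\,\Pr[\text{the deck at time $t$ is }\sigma,\ \cE^c]\le e^{-n}$ for every $\sigma$.
\end{lemma}

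For the Rudvalis shuffle $Y$ is deterministic, so $\cG$ always holds. In either case, we use \lref{local} on $\cG$ and \lref{rough} on $\cG^c$ to obtain
\begin{equation}\label{eq:master}
D_t(\sigma)=(1+o(1))\,\E\big[\one_\cG\,e^{n\tau-nv/2}\big].
\end{equation}
Here the target on the ring is $\sigma+Y_t$, so $\psi=e(Y_t)\Psi/n$ and $\varphi=e(Y_t)\Phi/n$. The additive errors have been absorbed, since $n\tau=O(\sqrt n)$ on $\cG$.

\begin{proof}[Proof of \lref{exc}]
Let $r_s(a)$ be the deck position of card $a$. Put $f(r)=\frac p{1-p}\one\{r=n\}$ for the Rudvalis shuffle, and $f(r)=r/(2n-1)$ for the symmetrized shuffle. A direct check shows that $M_s(a)=X_s(a)+f(r_s(a))$ is a martingale, and that $\sum_a|\Delta M_s(a)|\le C$. Let $V(r)$ be the variance of its step from position $r$. For the Rudvalis shuffle $V$ is $p/(1-p)$ at $r=1,n$ and zero elsewhere. For the symmetrized shuffle it is $1/8+O(1/n)$ at $r=1,n$ and $O(n^{-2})$ elsewhere. In both cases its average $\bar V$ satisfies $2\pi^2\bar V/n^2=\gamma(1+O(1/n))$. If $P$ is the transition matrix of $r_s(a)$, then summing the difference equation $(P-I)g=\bar V-V$ gives a solution with $|g|\le Cn$ and increments at most $C$.

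Let $\alpha=2\pi\theta/n$, where $|\theta|\le1/\delta$. For $s\le i\le u\le s+4T$ consider
$$\sum_ae\big(jX_s(a)+\theta(M_i(a)-M_s(a))\big)\,e^{-\alpha^2\bar V(u-i)/2}\big(1-\alpha^2g(r_i(a))/2\big).$$
The terms of order $\alpha^2$ in its drift cancel. What remains is a drift $O((1+|\theta|)^4n^{-3})$ per step, and the increments are $O((1+|\theta|)^2/n)$. By Azuma's inequality, for $z\ge n^{-1/2}$,
\begin{equation}\label{eq:annealed}
\Pr\big[|\bar U-\one\{j=0\}e^{-\theta^2\gamma(u-s)}|>z\big]\le4\exp\big(-cnz^2/(1+|\theta|)^4\big).
\end{equation}
Since $S=\E[\bar U\mid Y]$, Markov's inequality and a union bound give the first claim.

Let $k_1,k_2,k_3$ be the numbers of slow cards in the three parts. We show below that
\begin{equation}\label{eq:slow}
\Pr[k_i\ge k]\le n^{-\max(0.55k,\,0.08n)}\qquad\text{for }k\ge\eta_0n.
\end{equation}
The moves in disjoint time intervals are independent, and \lref{lonely} applies to any one part, given its shifts and the moves in the other parts. By \eqref{eq:annealed}, the bias condition in $\cE$ fails with probability at most $n^{-c_2n}$, with $c_2$ absolute. So outcomes in $\cE^c$ with $k_3\le\eta_0n$ contribute at most $n^{(\eta_0-c_2+o(1))n}$. If $k_3>\eta_0n$, apply \lref{lonely} to the part that attains $k=\min k_i$. The contribution is at most $n^{k-0.08n+o(n)}$ if $k\le\eta_0n$, and at most $n^{k-1.1k+o(n)}$ otherwise. This proves the second claim.

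It remains to prove \eqref{eq:slow}. Let $N_{ab}$ be the change in $\lfloor(X(a)-X(b))/n\rfloor$ since the start of the part. It is zero unless $a$ and $b$ have met, the displacement of $a$ is $\sum_bN_{ab}$, and $|N_{aa'}-N_{ba'}-N_{ab}|\le1$ for any third card $a'$. If $a$ and $b$ are slow, then some card meets neither, so $|N_{ab}|\le1$. Hence their displacements always differ by at most $2(d_a+d_b)\le w:=\lceil4n/\Lambda\rceil$.

At the cost of a factor $2^n$, fix a set $\cS$ of $k$ slow cards; we may suppose that $k$ is even. Let $R$ count the steps at which the top or bottom card is in $\cS$. Split $\cS$ into pairs, and add up the squares of the martingales $M(a)-M(b)$, started from zero and stopped when one of them exceeds $w+C$ in modulus. This sum is $O(nw^2)=o(t)$ and has increments $O(w)$. Its drift is nonnegative, and is at least $c$ at each step counted by $R$. So for fixed $\eta>0$ and large $\Lambda$,
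$$\Pr[\cS\text{ is slow},\ R\ge\eta t]\le\exp(-c\eta^2t/w^2)\le n^{-3n}.$$
For the Rudvalis shuffle we always have $R\ge c\eta_0t$, so this finishes the proof in that case.

For the symmetrized shuffle we must also treat $R<\eta t$. There is a function $g$ with increments at most $C$, vanishing outside the top and bottom $2w$ positions, such that
$$(P-I)g=\tfrac12\one\{r=1\text{ or }n\}-\tfrac1{4w}\one\{r\le2w\text{ or }r>n-2w\}.$$
Apply Azuma's inequality to $\sum_{a\in\cS}g(r_s(a))$, whose increments are $O(w)$. Outside an event of probability $n^{-3n}$, if $R<\eta t$ then the fraction of these $4w$ positions occupied by $\cS$, summed over time, is at most $2\eta t$.

Let $r_s$ be the deck position of one fixed card of $\cS$, and let $o_a$ be the initial offset of card $a$ from it. Put
$$F(r)=\tfrac1{2w}\#\{a\in\cS:\ r+o_a\in(-w,w]\bmod n\}.$$
Then $0\le F\le1$, and $F$ has mean $k/n$. Each $r_s(a)$ stays within $w$ of $r_s+o_a$, so on our event $\sum_sF(r_s)\le4\eta t$. The chain $r_s$ is symmetric, and moves to each neighbor with probability at least $1/4$. For fixed $\lambda>0$, the exponential Markov inequality and the variational formula for the top eigenvalue bound the probability of this event by
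$$C\sqrt n\exp\Big(\frac t{n^2}\big(4\eta\lambda-\tfrac13E_\lambda+o(1)\big)\Big),\qquad E_\lambda=\min_{\|h\|_2=1}\Big(\frac{n^2}4\|\nabla h\|_2^2+\lambda\ip{F,h^2}\Big).$$
As $n\to\infty$ and then $\lambda\to\infty$, uniformly in $F$,
$$E_\lambda\ge\min\Big(\frac{\pi^2}{4(1-k/n)^2},\,3\pi^2\Big)-o(1).$$
Indeed, along a sequence with $E_\lambda$ bounded and $k/n\to x\geq\eta_0$, we may assume that the interpolated minimizers converge uniformly on the unit circle and that $F$ converges weakly. The limit of the minimizers vanishes where the limit of $F$ is positive, hence on a set of measure at least $x$. We then apply Wirtinger's inequality on each complementary arc.

Finally $t/(3n^2)\ge nL/(3\pi^2)$, and $1/(12(1-x)^2)\ge\max(9x/16,1/12)$ for $0\le x<1$. Choosing $\lambda$ large, then $\eta$ small, then $\Lambda$ large proves \eqref{eq:slow}.
\end{proof}

\section{The Rudvalis Shuffle}

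By \eqref{eq:master}, it remains to compute $n\tau$ to within $o(1)$. The first step serves for both shuffles. Write $K=K_{0,t}$, let $Q$ be the orthogonal projection onto the span of $e(x)$ and $e(-x)$, and put
$$g=Ke/\eps-e,\qquad g^*=K^{\mathsf T}e/\eps-e.$$

\begin{lemma}\label{lem:trace}
On $\cG$, for any target $\sigma$ on the ring, $n\tau=2n\eps\Re\psi+\Xi_1+\Xi_2+\Xi_3+o(1)$, where
$$\Xi_1=2\eps\Re\sum_ae(-\sigma a)g(a),\qquad \Xi_2=2\eps\Re\sum_xf^*(x)g^*(x),\qquad |\Xi_3|\le Cn\eps\|g\|_2\|g^*\|_2,$$
and $f^*=(1-Q)\,e(-\sigma^{-1}\cdot)$.
\end{lemma}

\begin{proof}
By \lref{kernel}, on an interval $I$ with length in $[2T,4T]$ the three largest singular values of $\kappa_I$ have product $\eps_{|I|}^6(1+O(L^{-19}))$. Such products are submultiplicative, and the two largest singular values of $\kappa_{2T,t-2T}$ are of order $\eps$. So its third singular value is $O(\eps^4)$. Composing with the bounded kernels at the two ends, $\kappa=\kappa_{0,t}$ is within $O(\eps^4)$, in trace norm, of an operator $F$ of rank two.

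Since $QFQ=\eps(Q+o(1))$ and $F$ has rank two,
$$(1-Q)F(1-Q)=(1-Q)FQ\,(QFQ)^{-1}\,QF(1-Q).$$
Hence $(1-Q)\kappa(1-Q)$ has trace norm $O(\eps\|g\|_2\|g^*\|_2+\eps^4)$. Now substitute
$$\kappa=\kappa Q+Q\kappa(1-Q)+(1-Q)\kappa(1-Q)$$
into $n\tau=\sum_a\kappa(a,\sigma a)$. The three terms give $2n\eps\Re\psi+\Xi_1$, $\Xi_2$, and $\Xi_3+o(1)$.
\end{proof}

For both shuffles, \citet[Lemmas 3 and 4]{wilson} found an eigenfunction $h_s(x)=\hat h(x-Y_s)e(x)$ of the lifted motion of one card:
$$\E[h_{s+1}(X_{s+1})\mid X_s,Y_s]=\lambda h_s(X_s),\qquad \hat h=1+O(1/n),\qquad \lambda=1-\gamma(1+O(1/n)).$$
(His estimates for the Rudvalis shuffle are uniform in $p\in[1/4,1/2]$. For the symmetrized shuffle, the error term in $\lambda$ comes from the series expansion following his equation (1).) Summing the relation over all cards shows that $\sum_xh_s(x)=0$, because this sum is a constant multiple of $e(Y_s)$ and $\lambda\ne\E[e(Y_1)]$. So on $\cG$, uniformly over the sites,
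\begin{equation}\label{eq:eig}
\eps g=Kh_t-\lambda^th_0+O(\eps L/n).
\end{equation}

For the Rudvalis shuffle $Y_s=s$, so $Kh_t=\lambda^th_0$ and $g=O(L/n)$. The reversed schedule is a reflected copy of the original, so $g^*=O(L/n)$ too. Thus $n\tau=2\eps\Re(e(t)\Psi)+o(1)$. Substituting in \eqref{eq:master} proves \eqref{eq:rud}, uniformly in $p\in[1/4,1/2]$.

\section{The Shift-or-Swap Shuffle}

For the two variants the total rotation is random. Let $\Gamma(y)$ be the exponential in \eqref{eq:rud} with $e(t)$ replaced by $e(y)$. Then
\begin{equation}\label{eq:bessel}
\frac1n\sum_{y=1}^n\Gamma(y)=(1+o(1))\,I_0(2\eps|\Psi|)\exp(-2\gamma t\eps^2|\Phi|^2/n).
\end{equation}
To see this, put $z=2\eps|\Psi|\le2\sqrt n$. The part of the exponent that depends on $y$ has the form $z\cos\vartheta-(\gamma t/n)z^2\sin^2\vartheta$. Its derivative is $o(n)$, so we may replace the sum by an integral. Under the density proportional to $e^{z\cos\vartheta}$, integration by parts gives $\E[z\sin^2\vartheta]=\E[\cos\vartheta]\le1$. So the second term, which is never positive, has mean $o(1)$.

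We now use Wilson's observation that the number of swaps between two shifts is odd with probability $1/3$. More precisely, this number is $\xi+2\zeta$, where $\xi$ is Bernoulli$(1/3)$, and $\zeta$ is independent of it with $\Pr[\zeta=i]=\frac34\,4^{-i}$. Let $R_s$ be the permutation after $s$ steps of the Rudvalis shuffle with $p=1/3$, let $N_s$ be its number of swaps, and let $G_s$ be an independent sum of $s$ copies of $\zeta$. Decomposing by the number $s$ of shifts and the number $j$ of final swaps,
$$P^{*t}(\sigma)=\sum_{s,j}2^{-j}\Pr[R_s=\sigma_j]\;\Pr[N_s+2G_s=t-s-j\mid R_s=\sigma_j],$$
where $\sigma_j$ is $\sigma$ followed by $j$ swaps. By Hoeffding's inequality, the terms with $|s-t/2|>n^{2.1}$ total at most $\exp(-n^{1.1})$ and may be dropped.

For the other terms, \eqref{eq:rud} gives $n!\Pr[R_s=\sigma_j]=(1+o(1))\Gamma(s)$, where $\Gamma$ is formed with the shift-or-swap values of $\gamma t$ and $\eps$. Indeed $\eps$ changes only by a factor $1+O(n^{-0.9})$, while the exponent is $O(\sqrt n)$. The same holds for $p=1/3+O(s^{-1/2})$. Such a change in $p$ is an exponential tilt of $N_s$, so for each fixed real $\lambda$,
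$$\E\big[e^{\lambda(N_s-s/3)/\sqrt s}\mid R_s=\sigma_j\big]=(1+o(1))\,\E\big[e^{\lambda(N_s-s/3)/\sqrt s}\big]\to e^{\lambda^2/9}.$$
Thus the conditioning leaves $N_s$ asymptotically normal with variance $2s/9$. It does fix the parity of $N_s$: the number $t-s-j-N_s$ is even exactly when $\sigma$ has sign $(-1)^{t+ns}$.

The sum $G_s$ has mean $s/3$ and variance $4s/9$. It obeys the local central limit theorem, and by log-concavity $\Pr[G_s=i]\le Cs^{-1/2}e^{-c|i-s/3|/\sqrt s}$. So for fixed $j$, and $s$ satisfying the sign condition, the conditional probability in our sum is
$$(\pi s)^{-1/2}\big(e^{-(t-2s)^2/(4s)}+o(1)\big).$$
For all $j$ it is at most $Cs^{-1/2}e^{-c|t-2s-j|/\sqrt s}$, which justifies summing these asymptotics. For odd $n$ the sign condition selects every second $s$, and for even $n$ it allows every $s$. Either way, among $2n$ consecutive values the allowed ones are equidistributed modulo $n$, and $n=o(\sqrt t)$. Summing, $D_t(\sigma)$ is $1+o(1)$ times the left side of \eqref{eq:bessel}. This proves \eqref{eq:var} with $\beta=1$.

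\section{The Symmetrized Rudvalis Shuffle}

Here the schedule is random, and its fluctuations alter the coefficient of $|\Phi|^2$. We have $\Pr[Y_t\equiv y]=(1+o(1))/n$ for each $y$. Let $\E^y$ denote expectation given this event, and take $\sigma+y$ as the target. By \eqref{eq:master}, \lref{trace} and \eqref{eq:bessel}, the next lemma changes the coefficient from $2$ to $2-1/4=2\beta$, and so completes the proof of \tref{local}.

\begin{lemma}
Uniformly in $y$ and the target,
$$\E^y\big[\one_\cG\,e^{\Xi_1+\Xi_2+\Xi_3}\big]=(1+o(1))\exp\big(\gamma tn\eps^2|\varphi|^2/4\big).$$
\end{lemma}

\begin{proof}
We show that on $\cG$ each $\Xi_i$ has bounded exponential moments of every fixed order, that $\Xi_2$ and $\Xi_3$ tend to $0$ in probability, and that $\Xi_1$ is asymptotically centered normal with variance $\gamma tn\eps^2|\varphi|^2/2=O(1)$. The lemma then follows by uniform integrability.

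Let $f$ be a bounded function on the ring, and let $f_s$ be $K_{0,s}^{\mathsf T}f$ minus its mean. Then
$$F_s=\lambda^{t-s}\sum_xf_s(x)h_s(x)$$
is a martingale in the filtration of $Y$. We stop it when a statistic with times in the past violates $\delta/4$-regularity. On $\cG$, \eqref{eq:eig} gives $\eps\sum_af(a)g(a)=F_t-F_0+O(\eps L)$.

Put $x_r=(r-(n+1)/2)/n$. Wilson's eigenfunction is $\hat h(r)=\cos(\theta nx_r)+ib\sin(\theta nx_r)$, with real $\theta\sim\sqrt2\pi n^{-3/2}$ and $b\sim(2n)^{-1/2}$. So
$$\hat h(r-1)-\hat h(r)=\frac{2\pi^2x_r-i\pi+o(1)}{n^2},\qquad \hat h(n)-\hat h(1)=\frac{i\pi+o(1)}n.$$
Write $q(r)=f_s(r+Y_s)e(r+Y_s)$. Up to an error $o(\|f_s\|_\infty)$, the change in $n\sum_xf_s(x)h_s(x)$ in one step is
$$\begin{cases}
i\pi q(1)+\frac1n\sum_r(2\pi^2x_r-i\pi)q(r)&\text{for a shift-left,}\\
-i\pi q(n)-\frac1n\sum_r(2\pi^2x_r-i\pi)q(r)&\text{for a shift-right,}\\
\frac{i\pi}2(q(n)-q(1))&\text{for a gate.}
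\end{cases}$$
In particular $|F_{s+1}-F_s|\le C\eps_{t-s}\|f_s\|_\infty/n\le C\eps/n$. So $F_t-F_0$ is sub-Gaussian with variance parameter $O(\eps^2t/n^2)=O(1)$.

Conditioning on $Y_t\equiv y$ does not affect the estimates that follow. The first $t-\lceil n^{2.1}\rceil$ steps of $Y$ acquire a density $1+o(1)$. The later increments of $F$ sum to more than $\eps z$ in modulus with conditional probability at most $Cn\exp(-cz^2/n^{0.1})$.

For $\Xi_1$ take $f(a)=e(-\sigma a)$. For $s\ge s_0$, \lref{kernel} gives
$$f_s(x)=\eps_s\big(\bar\varphi e(x)+\bar\psi e(-x)+O(\omega)\big).$$
Since $\int_{-1/2}^{1/2}2\pi^2xe^{4\pi ix}\,dx=-i\pi/2$, the changes listed above are $\pm\frac{i\pi}2\eps_s\bar\varphi e(2Y_s)$ for the two shifts and $0$ for a gate, up to $o(\eps_s)$. So a step of $2\Re F$ has conditional variance
$$\frac{\pi^2\eps^2}{2n^2}\Big(\big(\Re[i\bar\varphi e(2Y_s)]\big)^2+o(1)\Big).$$
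As $Y$ mixes on the ring in $O(n^2)$ steps, these variances sum to $\pi^2\eps^2t|\varphi|^2/(4n^2)+o(1)$ in probability. This is the asserted variance, and the martingale central limit theorem applies.

For $\Xi_2$ we use the same martingale for the reversed schedule, with $f=f^*$. Since $Qf^*=0$, we have $f_s=O(\omega\eps_s)$ for $s\ge s_0$. The variance parameter is $O(\eps^2(s_0+\omega^2t)/n^2)=o(1)$.

For $\Xi_3$ we claim that, for each site $a$ and $z\ge n^{-1/4}$,
\begin{equation}\label{eq:point}
\Pr\nolimits^y[\cG,\ |g(a)|>z]\le Ce^{-cnz^4}.
\end{equation}
On $\cG$ we have $g=O(\omega)$, so we may assume that $z=O(\omega)$. For $|\zeta|=1$, the function $\Re(\zeta Ke)/\eps$ is cyclically unimodal and uniformly close to the cosine $\Re(\zeta e)$. It is therefore monotone on any arc that stays a fixed angle away from the extrema of that cosine. We use the two values $\zeta=e^{\pm i\pi/4}e(-a)$, and compare the value at $a$ with the averages over the arcs of length $czn$ on either side. This shows that if $|g(a)|>z$, then $|\sum g|\ge cz^2n$ over one of these arcs. Let $f$ be the indicator of such an arc. Then $\|f_s\|_\infty\le Cz\eps_s$ for $s\ge2T$, so the variance parameter of $F$ is $O(\eps^2n(1+z^2L))=O(\eps^2n)$. This proves \eqref{eq:point}.

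By \eqref{eq:point} and Jensen's inequality, $\one_\cG\sqrt n\|g\|_2^2$ has a uniformly Gaussian tail, and by time reversal so does $\one_\cG\sqrt n\|g^*\|_2^2$. Since $\sqrt n\,\eps\to0$, this gives what we need for $\Xi_3$.
\end{proof}

\section{Remarks}

The difference between the Rudvalis shuffle and its variants can be read from \eqref{eq:rud} and \eqref{eq:var}. When the rotation is known, the linear term makes some decks unlikely until $n\eps$ is of order $1$. Averaging over the rotation turns this term into the factor $I_0\ge1$, which makes no deck unlikely. Separation is then decided by the interaction between pairs of cards. This interaction accumulates over the whole run, which is the source of the factor $\gamma t$ and of the $\log\log n$ in $t_1$.

\tref{local} begins about $(\log\log n)/(2\gamma)$ steps after the total variation window, so it does not give the total variation profile. To reach that window one would have to evaluate the terms of order $n\eps^2$ that come from the two ends of the time interval, which we have only bounded.

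\end{document}
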